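# Exact Two-Slope Law for the 2D-1D Dimensional Crossover of Impenetrable Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strongly interacting bosons between one and two dimensions lose coherence at two different rates, one at short and one at long distances. This structure has been observed in experiments and simulations, but its form has not been derived from a microscopic Hamiltonian. Here we derive it, with error bounds, for an array of Tonks-Girardeau tubes at non-zero temperature $T$ and weak tunnelling $J$. The one-body correlation function is that of a single tube, $g_0(x)\simeq Ae^{-\kappa x}$, multiplied by the modified Bessel function $I_y(2AJx/k_BT)$, where $y$ is the separation between tubes. The two slopes are $\kappa$ and $\kappa-2AJ/k_BT$. The second is proved to hold out to infinite distance, up to a correction of order $J^2$ times logarithms. Every parameter is a property of the isolated tube. The proof also covers the 3D-1D crossover.

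---

The way a quantum gas loses phase coherence with distance depends on its dimension. An array of weakly coupled tubes has no single dimension, and its behavior depends on the scale at which it is probed. Optical lattices make this crossover accessible, since the lattice depth sets the tunnelling between the tubes.

Guo *et al.* [1], following quantum Monte Carlo work [2], measured the one-body correlation function of strongly interacting cesium atoms across the 2D-1D crossover. They found a fast decay at short distances and a slower one at long distances, and explained this qualitatively by the growing opportunity for a particle to change tubes. Later work has studied the crossover with the self-consistent harmonic approximation [3] and has measured its phase diagram [4]. The standard analytical tool for coupled chains is the mean-field or random-phase approximation (RPA) [5,6], whose corrections have been calculated perturbatively [7]. For free fermions on coupled chains, a Bessel crossover function is known [8]. These works do not give a controlled expression for the two-slope curve of strongly interacting bosons. A finite order of perturbation theory cannot give one, because the expansion parameter is $Jx$, which is of order one where the slope changes.

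In this work we obtain that curve and prove that it is exact at weak tunnelling. Its form is what the RPA suggests when a single exponential is inserted for each tube. The new results are that this form holds for the microscopic continuum gas, that its only parameter is the equal-time amplitude of one tube, and that the second slope survives to infinite distance. We bound the Green function from both sides by switching paths between two dimer configurations. The switching is that of Kuo's condensation [9]. Heeney, Lis, Ryan and Ueltschi [10] recently used dimer switching to prove Simon–Lieb inequalities for hard-core lattice bosons, and theirs is the closest rigorous work.

We consider uniform tubes labelled by $y\in\mathbb Z^d$. The case $d=1$ is the 2D-1D crossover of Ref. [1], and $d=2$ is the 3D-1D crossover. We set $\hbar^2/2m=k_B=1$, fix a unit of length, and write $\beta=1/T$. The grand-canonical Hamiltonian is

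$$
K=\sum_y H^{\rm TG}_y-\mu N-J\sum_{y\sim y'}\int dx\,\psi_y^\dagger(x)\psi_{y'}(x). \tag{1}
$$

Here $H_y^{\rm TG}$ describes impenetrable bosons [11] in tube $y$, and the last sum runs over ordered pairs of neighbors. We take $T>0$ and $\mu>0$. The system is placed in the hard-wall box $|x|\le M$, $|y|_\infty\le M$.

Our observable is $g_J(x,y)$, defined as any limit point of $\langle\psi_y^\dagger(x)\psi_0(0)\rangle$ as $M\to\infty$. For one tube, $g_0(x)$ is the continuous function given by Lenard's determinant [12]. Its decay is known [13]:

$$
g_0(x)\simeq Ae^{-\kappa x},\qquad
\kappa=\frac1{2\pi}\int_{-\infty}^{\infty}dk\,\ln\Big|\coth\frac{k^2-\mu}{2T}\Big|>0. \tag{2}
$$

At low temperature, $\kappa$ reduces to the slope $mk_BT/2\hbar^2n$ used in Ref. [1], with $n$ the density. We define

$$
w=\frac{AJ}{T},\qquad p=\kappa-2dw,\qquad \lambda=\ln\frac1J .
$$

**Theorem.** *Let $d\in\{1,2\}$. There are constants $J_0,C>0$, depending only on $T,\mu,d$, such that for $0<J<J_0$*

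$$
\sum_{y\in\mathbb Z^d}\Big|g_J(x,y)-g_0(x)\prod_{i=1}^dI_{y_i}(2wx)\Big|
\le C\lambda^{d+1}(J+J^2x)\,e^{-px},\qquad 0\le x\le J^{-2}, \tag{3}
$$

*and*

$$
\Big|\frac{\ln g_J(x,0)}{x}+p\Big|\le C\lambda^{d+2}J^2,\qquad x\ge J^{-2}. \tag{4}
$$

The proof is given in Methods. The Bessel term in Eq. (3) sums over $y$ to $g_0(x)e^{2dwx}$, which is of order $e^{-px}$. The prefactor on the right is therefore a relative error. For the single term $y=0$ it is multiplied by a factor of order $(1+Jx)^{d/2}$.

In the geometry of the experiment, the theorem gives, wherever $x$ is of order $1/w$ or smaller,

$$
g_J(x,0)=g_0(x)\,I_0(2wx)\,\big[1+O(J\lambda^2)\big]. \tag{5}
$$

The slope of the limiting curve on a semi-log scale is

$$
\kappa-2w\,\frac{I_1(2wx)}{I_0(2wx)} . \tag{6}
$$

The ratio $I_1/I_0$ rises monotonically from 0 to 1 and equals $1/2$ at argument $1.16$. The slope thus falls from $\kappa$ to $\kappa-2w$, and half of the change has occurred at

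$$
x_*\simeq0.58\,\frac{k_BT}{AJ}. \tag{7}
$$

For $1/w\ll x\le J^{-\alpha}$, with any $\alpha<5/3$, Eq. (3) gives $g_J(x,0)\simeq Ae^{-px}/\sqrt{4\pi wx}$. This is the Ornstein–Zernike form of a normal two-dimensional gas. Equation (4) shows that, to its accuracy, no third slope appears at larger distances.

The mechanism has a simple description. The function $e^{-2wx}I_y(2wx)$ is the distribution of a random walk that jumps to each neighboring tube at rate $w$ per unit length. Each jump offers a new route between the two end points, and the sum over routes gives a gain $e^{2wx}$. For $wx\ll1$, the requirement of returning to the initial tube cancels this gain. For $wx\gg1$, returning costs only a power of $x$. This makes the picture proposed in Ref. [1] quantitative.

The transverse momentum offers a separate test. Summing Eq. (3) over $y$ gives $\sum_yg_J(x,y)\simeq g_0(x)e^{2dwx}$. The component with zero transverse momentum therefore has the slope $p$ at all distances where Eq. (2) applies, and shows no crossover.

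Reference [1] found long-distance slopes that varied by less than 10% with lattice depth. Equation (4) shows that this cannot continue to weak tunnelling in a uniform array: the long-distance slope tends to the 1D slope linearly in $J$. For orientation, take $T=7$ nK and $A\approx n=0.51/a$ from the 1D data of Ref. [1], where $a$ is the lattice spacing. Take also $J/h\approx25$ Hz, as for a depth of ten recoil energies. Then $2wa\approx0.18$ and $x_*\approx7a$, comparable to the measured difference of slopes, $0.53-0.36$, and to the measured range of distances. This estimate is not a test of the theorem, since the gas was trapped and $w/\kappa$ is not very small.

In conclusion, we have derived the two-slope correlation function of coupled Tonks-Girardeau tubes, including both slopes, the crossover length and the transverse profile. The case $d=2$ proves the two-region structure that Ref. [1] anticipated for the 3D-1D crossover. The result concerns the normal phase at weak tunnelling and fixed temperature. It does not cover the Berezinskii–Kosterlitz–Thouless phase, finite repulsion or a trap, and we have not evaluated $J_0$ and $C$ numerically.

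## Methods

Constants $c,C>0$ depend only on $T,\mu,d$, and $J$ is small. For space-time points $a=(x,\tau,y)$, let $G_J(a,b)=\langle T_\tau\psi(a)\psi^\dagger(b)\rangle\ge0$. Time differences are taken in $(0,\beta]$, so that $\tau=\beta$ gives $g_J$. In a box, $G_J$ is continuous in the positions at fixed times, because wave functions of finite kinetic energy are continuous in each coordinate. Products of kernels denote composition in position, time and tube index. The adjacency matrix of the tubes is $D$.

### Green function of a single tube

We need Eq. (2) at all imaginary times, with an amplitude that does not depend on time.

**Lemma 1.** *There are $A,\eta>0$ such that, in the thermodynamic limit,*

$$
\big|G_0(x,\tau)-Ae^{-\kappa|x|}\big|\le C\tau^{-1/2}e^{-(\kappa+\eta)|x|}. \tag{8}
$$

*In every box, $G_0(x,x',\tau)\le C\tau^{-1/2}e^{-\kappa|x-x'|}$.*

*Proof.* **Worldlines.** By the Feynman–Kac formula, $G_0$ is a sum over durations $t=n\beta+\tau$, $n\ge0$, and over Brownian paths $X$ from $x'$ to $x$ that do not intersect themselves on the space-time cylinder. A path has weight $e^{\mu t}Z(X)/Z$. Here $Z(X)\le Z$ is the partition function of closed worldlines that avoid $X$ and each other. Each closed line winds once around the cylinder.

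The terms with $n\le4$ are at most $C\tau^{-1/2}e^{-c(x-x')^2}$. In the other terms, $X(s+\beta)-X(s)$ has a fixed sign, so $X$ is a helix. By reflection it suffices to treat helices that move to the right. Closed lines then lie to the left of the first turn or to the right of the last turn, and $Z(X)=Z_{\rm L}Z_{\rm R}$.

**Limit of the weights.** For an interval of length $l$, we have $\ln Z_l=\sum_{j\ge1}\ln(1+e^{\beta(\mu-\pi^2j^2/l^2)})$. Let $P$ be the pressure and $c_*=(1+e^{\beta\mu})^{-1/2}$. Comparing the sum with an integral shows that $Z_le^{-\beta Pl}$ lies in $[c_*^2,1]$ and tends to $c_*$. Write

$$
Z_{\rm L}=e^{\beta P(M+x')}Q_{\rm L},\qquad Z_{\rm R}=e^{\beta P(M-x)}Q_{\rm R}.
$$

Each $Q$ is a function of one turn $\omega:[0,\beta]\to\mathbb R$, shifted to start at 0. Comparison with straight walls places it between $c_*^2e^{-2\beta P\|\omega\|_\infty}$ and $e^{2\beta P\|\omega\|_\infty}$.

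Let $h=-\partial_x^2-\mu$, and let $U_X$ be the propagator $e^{-\beta h}$ killed on $X$. The Karlin–McGregor formula [14] gives

$$
Z(X)/Z=\det\big[1-(e^{-\beta h}-U_X)(1+e^{-\beta h})^{-1}\big].
$$

The kernel subtracted from 1 has Gaussian decay away from $X$ in its first variable, uniformly in the second variable and in the box. By Hadamard's inequality, the Fredholm series converges as one or both walls recede. Applying this to a single turn, with one wall fixed, shows that $Q_{\rm L}$ and $Q_{\rm R}$ converge. The limiting weight of a helix is $c_*^{-1}e^{\mu t-\beta P(x-x')}Q_{\rm L}Q_{\rm R}$.

**Transfer operator.** We work in $L^2$ of Wiener measure on the turns with $\omega(\beta)>0$. Let $X$ continue $\omega$ as a Brownian motion, and define

$$
(\mathcal T_tf)(\omega)=e^{\mu t}\,\mathbb E\Big[\mathbf 1\{X(s+\beta)>X(s)\ \forall s\le t\}\;e^{-z[X(t+\beta)-X(\beta)]}f\big(X(t+\cdot)-X(t)\big)\Big].
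$$

The constraint is the survival condition of the Slepian process [15]. The operators $\mathcal T_t$ form a semigroup, and Cauchy–Schwarz gives $\|\mathcal T_t\|\le e^{\mu t+2t({\rm Re}\,z)^2}$. The operator $\mathcal T=\mathcal T_\beta$ is Hilbert–Schmidt and entire in $z$. Its kernel is

$$
e^{\beta\mu-z\omega'(\beta)}\,\mathbf 1\{\omega(\beta)+\omega'(s)>\omega(s)\ \forall s\}.
$$

Set $x'=0$, and let $e^{-\beta Px}F(x,\tau)$ be the contribution of right-moving helices with $n\ge5$. Then, for large ${\rm Re}\,z$,

$$
\int dx\,e^{-zx}F(x,\tau)=\frac{e^{\beta\mu}}{c_*}\big\langle e^{-z\omega(\beta)}Q_{\rm L},\,\mathcal T^4(1-\mathcal T)^{-1}\mathcal T_\tau Q_{\rm R}\big\rangle. \tag{9}
$$

For real $z$, the kernel of $\mathcal T^2$ is strictly positive. Indeed, any two turns can be joined by a middle turn that rises quickly to a large height, stays there, and rises by the same amount just before time $\beta$. All nearby paths are then admissible too. By Jentzsch's theorem [16], the spectral radius $\sigma(z)$ is a simple, isolated eigenvalue with positive left and right eigenfunctions $\varphi^*,\varphi$.

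Since $\omega'(\beta)>0$, first-order perturbation theory gives $\sigma'(z)<0$, and $\sigma(z)\to0$ as $z\to+\infty$. Also $\sigma=\lim_n\langle1,\mathcal T^n1\rangle^{1/n}$ is log-convex, so it diverges as $z\to-\infty$. Hence $\sigma(z_0)=1$ for exactly one real $z_0$.

For complex $z$, integration over the middle turn makes the kernel of $\mathcal T^2$ a Fourier transform in ${\rm Im}\,z$. The transformed function is a non-zero positive density bounded by a Gaussian. This has three consequences:

- For ${\rm Im}\,z\ne0$, the kernel is strictly smaller in modulus than at ${\rm Re}\,z$. Pairing an eigenvalue equation with $\varphi^*$ shows that the spectral radius is strictly smaller too.
- By the Riemann–Lebesgue lemma, $\|\mathcal T^2\|_{\rm HS}\to0$ as $|{\rm Im}\,z|\to\infty$, locally uniformly in ${\rm Re}\,z$.
- By Plancherel's theorem, $\|\mathcal T^4\|\le\|\mathcal T^2\|_{\rm HS}^2$ is integrable along vertical lines.

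The analytic Fredholm theorem now gives an $\eta>0$ such that the only singularity of Eq. (9) in ${\rm Re}\,z\ge z_0-\eta$ is a simple pole at $z_0$. We invert the transform and shift the contour. Uniformly in $\tau$, this gives $F=A(\tau)e^{z_0x}+O(e^{(z_0-\eta)x})$ for $x>0$. For $x<0$ it gives $F=O(e^{z_1x})$ with any fixed $z_1>z_0$, so left-moving helices contribute only to the error at $x>0$.

The residue $A(\tau)$ is a positive constant times $\langle\varphi^*,\mathcal T_\tau Q_{\rm R}\rangle$. Since $\mathcal T_\tau$ commutes with $\mathcal T$, we have $\varphi^*\mathcal T_\tau=\chi(\tau)\varphi^*$. The function $\chi$ is non-negative, multiplicative and locally bounded, and $\chi(\beta)=1$. Thus $\chi\equiv1$, and $A>0$ is independent of $\tau$.

This proves Eq. (8) with rate $\beta P-z_0$, which equals $\kappa$ by Eq. (2). Replacing $Q_{\rm L},Q_{\rm R}$ by their upper bounds gives the estimate in a box and justifies the limit $M\to\infty$ in the sum over helices. Fourier inversion yields these statements for almost every $x$. This suffices inside convolutions. In a box, and for Lenard's function at $\tau=\beta$, continuity extends them to every $x$. ∎

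### Inequalities for the four-point function

Let $u,v$ have the same position and time, on the same or different tubes. Let $G^{(2)}$ be the time-ordered expectation of $\psi(a)\psi^\dagger(b)\psi^\dagger(u)\psi(v)$, with normal ordering at equal times. Put

$$
X=G_J(a,b)G_J(v,u),\qquad Y=G_J(a,u)G_J(v,b).
$$

**Lemma 2.** *In a box, for every $J\ge0$ and almost all positions,*

$$
|X-Y|\le G^{(2)}\le X+Y. \tag{10}
$$

*Suppose also that $g_J\le\bar n$, and let $N_I$ count the particles in a unit interval $I$ of one tube. Then, at equal times,*

$$
\langle\psi^\dagger(b)\,N_I(N_I-1)\cdots(N_I-k+1)\,\psi(a)\rangle\le(k+1)!\,\bar n^{k+1}. \tag{11}
$$

The upper bounds are analogues of the Lebowitz inequality [17].

*Proof.* Discretize each tube with spacing $\delta$, allowing at most one particle per site, and discretize time with step $\epsilon$. Let $h_\delta$ be the one-particle Hamiltonian, including $\mu$ and $J$. On occupied sets $S,S'$, the matrix ${\rm perm}\,(1-\epsilon h_\delta)[S',S]$ equals $1-\epsilon K+O(\epsilon^2)$.

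Give each space-time site an "in" vertex and an "out" vertex, joined by an edge of weight 1. Join out-vertices to the in-vertices of the next time slice with the non-negative weights $1-\epsilon h_\delta$. The partition function $Z$ is then the weighted sum of perfect matchings of this bipartite graph. Inserting $\psi$ deletes an out-vertex, and inserting $\psi^\dagger$ deletes an in-vertex. We first take the insertions at distinct times, and list the deleted vertices as arguments of $Z$.

Superpose two matchings whose deleted vertices are together $a,v,b,u$. The result consists of doubled edges, even cycles and two paths. Let $W_1,W_2,W_3$ be the total weights, with a factor 2 per cycle, of superpositions with the pairings $(ab)(vu)$, $(au)(vb)$ and $(av)(bu)$. The ends of a path are covered by the same matching exactly when its length is odd, that is, when it joins vertices of opposite type. Therefore

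$$
Z\,Z(a,v,b,u)=W_1+W_2,\quad Z(a,b)Z(v,u)=W_1+W_3,\quad Z(a,u)Z(v,b)=W_2+W_3 .
$$

Since $W_i\ge0$, each left side is at most the sum of the other two. This is Eq. (10).

With more insertions, superpose a matching that has all the deletions with one that has none, and exchange the two along the path that starts at the first annihilation point. This weight-preserving injection shows, by induction, that every multi-point function is at most the permanent of two-point functions. We now let $\epsilon\to0$, and then let times coincide in normal order.

It remains to let $\delta\to0$. Embed the lattice states as step functions. At $J=0$ the tubes map to free fermions [11]. Their explicit eigenfunctions show that $e^{cN}e^{-tK}$ converges in trace norm for all $c$ and all $t>0$. The tunnelling term is bounded by $2dJN$ and converges strongly on each particle-number sector. The Dyson series therefore gives the same convergence for $J>0$.

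A smeared field $\psi(f)$ is bounded by $\|f\|_2\sqrt{N+1}$, and $\int f\,\psi_y^\dagger\psi_{y'}\,dx$ is bounded by $\|f\|_\infty N$. Hence the smeared correlators converge, and two-point functions smeared in one argument converge in $L^2$ in the other. The three linear inequalities in Eq. (10) and the integrated permanent bound pass to the limit. Bounding each entry of the permanent by $\bar n$ gives Eq. (11). ∎

### Comparison with the random-phase series

Define

$$
R_J=\sum_{n\ge0}J^nG_0(DG_0)^n,\qquad
E_s(a,b)=2\int_{(u,v)}\min\{R_s(a,b)R_s(v,u),\,R_s(a,u)R_s(v,b)\}.
$$

The integral runs over position, time and ordered pairs of neighboring tubes. By Lemma 1, the series converges for small $J$, uniformly in the box. It satisfies $\partial_JR=RDR$.

**Lemma 3.** *In a box,*

$$
0\le R_J-G_J\le B_J:=\int_0^Jds\,\big[1+(J-s)R_JD\big]\,E_s\,\big[1+(J-s)DR_J\big]. \tag{12}
$$

*Proof.* Differentiation of the Gibbs state gives $\partial_JG=\int_{(u,v)}(G^{(2)}-X)$. Since $|X-Y|=X+Y-2\min(X,Y)$, Eq. (10) implies

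$$
GDG-2\int_{(u,v)}\min(X,Y)\le\partial_JG\le GDG. \tag{13}
$$

The upper bound gives $\partial_J(G-R)\le(G-R)_+DG+RD(G-R)_+$, where the subscript denotes the pointwise positive part. In a box these kernels have finite norm $\sup_\tau\|\cdot\|_{L^2\to L^2}$. Since $G=R$ at $J=0$, Gronwall's lemma gives $G\le R$.

For $\Delta=R-G\ge0$, the lower bound in Eq. (13) now gives

$$
\partial_J\Delta\le\Delta DR+RD\Delta+E_J .
$$

We have $\partial_J[1+(J-s)R_JD]=R_JD[1+(J-s)R_JD]$, so $B_J$ solves the corresponding equality with $B_0=0$. Gronwall's lemma applied to $(\Delta-B)_+$ completes the proof. Continuity extends the result to all positions. ∎

By Lemma 1, the bound $E_s\le2R_sDR_s$ and dominated convergence, $R_J$ and $B_J$ have translation-invariant limits as $M\to\infty$. From now on they denote these limits. Every limit point of $g_J$, between any two fixed points, lies between $R_J-B_J$ and $R_J$.

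### Summation of the series

Split $G_0=S_0+r$, where $S_0=A\,\mathbf 1_{x\ge0}\,e^{-\kappa x}\delta_{y,0}$. After decreasing $\eta$ if necessary, Lemma 1 gives $|r|\le C\tau^{-1/2}e^{-\kappa x-\eta|x|}$. Since $S_0$ is independent of time,

$$
S:=\sum_{n\ge0}J^nS_0(DS_0)^n=A\,\mathbf 1_{x\ge0}\,e^{-\kappa x}\big(e^{wxD}\big)_{y,0}
=A\,\mathbf 1_{x\ge0}\,e^{-\kappa x}\prod_iI_{y_i}(2wx).
$$

We will often use that the periodic convolution of $\tau^{-1/2}$ with itself is at most $2\pi$.

**Lemma 4.** *There are $\ell_0,c_0>0$ with the following property. Let $|\theta|\le1$ and $\ell_0\le\ell\le c_0J^{-2}$, and put $b=w(2d-2+2\cosh\theta)+1/\ell$. Then, for each coordinate $i$,*

$$
\sum_ye^{\theta y_i}\,|R_J-S-r|(x,\tau,y)\le CJ(1+J\ell)\,e^{-(\kappa-b)x}. \tag{14}
$$

*Proof.* Multiply all kernels by $e^{(\kappa-b)x+\theta y_i}$, which respects convolution, and sum their absolute values over $y$. Let $\|\cdot\|_1$ and $\|\cdot\|_\infty$ be the integral and the supremum of the result over $(x,\tau)$. Then $\|S\|_\infty=A$ and $\|S\|_1=\beta A\ell$. Choose $\ell_0$ so that $b\le\eta/2$, which gives $\|r\|_1+\|r^2\|_\infty\le C$.

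All the kernels commute. Put $V=1+JDS$ and $\mathcal U=JDrV$. Then $\|V\|_1\le C(1+J\ell)$. For small $c_0$, also $\|\mathcal U\|_1\le CJ(1+J\ell)\le1/2$, even with $|r|$ in place of $r$. We may therefore rearrange the series as

$$
R_J-S=rV^2\sum_{n\ge0}\mathcal U^n .
$$

Write $rV^2=r+Q$, with $Q=JD(rS)(V+1)$. Then

$$
R_J-S-r=Q+(Q\,\mathcal U+JDr^2V)\sum_{n\ge0}\mathcal U^n .
$$

Both $\|Q\|_\infty$ and $\|JDr^2V\|_\infty$ are at most $CJ(1+J\ell)$. This proves Eq. (14). ∎

We use Lemma 4 in three ways. First take $\theta=0$ and $\ell=\min(\ell_0+x,c_0J^{-2})$. At $\tau=\beta$, the difference between $g_0\prod_iI_{y_i}$ and $S+r$ is $r(x,\beta,0)(\prod_iI_{y_i}-\delta_{y,0})$. Its absolute sum over $y$ is at most $CJe^{-px}$. Hence, for $0\le x\le J^{-2}$,

$$
\sum_y\Big|R_J(x,\beta,y)-g_0(x)\prod_iI_{y_i}(2wx)\Big|\le C(J+J^2x)e^{-px}. \tag{15}
$$

Next let $0\le s\le J$. Taking $\ell=\ell_0$ and $x=0$ gives $R_s(v,u)\le CJ$ for neighboring points $u,v$.

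Finally take $\ell=c_0J^{-2}$, and put $q_s=\kappa-2d\beta As-J^2/c_0$. Since $R_s$ is even in $x$ and $\cosh\theta\le1+\theta^2$, we obtain for $0\le\theta\le1$

$$
\sum_yR_s\le C\tau^{-1/2}e^{-q_s|x|},\qquad
R_s\le C\tau^{-1/2}e^{-\theta|y|_\infty-(q_s-CJ\theta^2)|x|}. \tag{16}
$$

### Error of the Bessel law

Fix $x$ and set $\theta=(1+J|x|)^{-1/2}$. In $E_s$, let $(x',j)$ be the displacement between $a$ and $u$, and let $\zeta$ be the distance from $x'$ to the segment between $0$ and $x$. Then $|x'|+|x-x'|=|x|+2\zeta$ and $|x'|\le|x|+\zeta$.

Moving the sum over $y$ and the time integral inside the minimum can only increase it. Equation (16) and $J\theta^2|x|\le1$ then give

$$
\sum_yE_s\le C\tau^{-1/2}e^{-q_s|x|}\sum_j\int dx'\,\min\{J,\,e^{-\theta|j|_\infty-\kappa\zeta}\}
\le C\tau^{-1/2}e^{-q_s|x|}\,J\Big(\frac\lambda\theta\Big)^d(\lambda+|x|).
$$

Let $\rho(x)=e^{-q_J|x|}$, so that $e^{-q_s|x|}=\rho(x)e^{-2d\beta A(J-s)|x|}$. For $k=0,1,2$, we have

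$$
\int_0^Jds\,(J-s)^ke^{-2d\beta A(J-s)|x|}\le C\Big(\frac J{1+J|x|}\Big)^{k+1}.
$$

Using $\theta^{-d}\le1+J|x|$ and $J\lambda\le1$, we find

$$
\int_0^Jds\,(J-s)^k\sum_yE_s\le C\tau^{-1/2}\lambda^dJ^{k+1}(1+J|x|)^{1-k}\rho(x). \tag{17}
$$

In Eq. (12), the term with index $k$ is convolved with $k$ factors $DR_J$. The sum of each such factor over $y$ is at most $C\tau^{-1/2}\rho$. We have $\rho(x')\rho(x-x')=\rho(x)e^{-2q_J\zeta}$, and hence $\rho*\rho\le C(1+|x|)\rho$. For $x\ge0$, the terms $k=0,1,2$ are therefore bounded by $C\tau^{-1/2}\lambda^d\rho(x)$ times, respectively,

$$
J+J^2x,\qquad J^2(1+x),\qquad J^2(1+x)\big[J+\ln(1+Jx)\big].
$$

For $x\le J^{-2}$, we have $\ln(1+Jx)\le2\lambda$ and $\rho(x)\le Ce^{-px}$. Thus

$$
\sum_yB_J(x,\beta,y)\le C\lambda^{d+1}(J+J^2x)e^{-px}. \tag{18}
$$

Equations (12), (15) and (18) prove Eq. (3).

### Decay rate at infinite distance

Equation (16) gives $g_J(x,0)\le Ce^{-q_Jx}$, which is one half of Eq. (4). For the other half we join short segments into long ones. All points now have equal times. By Lemmas 1 and 3, $g_J\le\bar n$ in every box, with $\bar n$ independent of $J$ and $M$.

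**Lemma 5.** *Let $\Phi(t)=t\ln(e\bar n/t)$, which is increasing on $[0,\bar n]$. For any unit interval $I$ on any tube in the box,*

$$
\int_Idz\,g_J(a,z)g_J(z,b)\le C\,\Phi\big(g_J(a,b)\big). \tag{19}
$$

*Proof.* Write $g=g_J(a,b)$. By Eq. (10) with $u=v=z$, the left side is at most $\langle\psi^\dagger(b)N_I\psi(a)\rangle+\bar ng$. Put $\nu=\ln(1+1/(2\bar n))$. The binomial expansion and Eq. (11) give

$$
\langle\psi^\dagger(b)e^{\nu N_I}\psi(a)\rangle\le\bar n\sum_{k\ge0}(k+1)2^{-k}=4\bar n .
$$

The Gibbs state has a non-negative kernel in position space. We may therefore insert the inequality $N_I\le N_0+\nu^{-1}e^{\nu(N_I-N_0)}$ between the two fields. The choice $N_0=\nu^{-1}\ln(\bar n/g)$ gives

$$
\langle\psi^\dagger(b)N_I\psi(a)\rangle\le\nu^{-1}g\,[\ln(\bar n/g)+4],
$$

which proves Eq. (19). ∎

Let $L=c_1J^{-2}\lambda^{-d-1}$, with $c_1$ a small constant, and define

$$
\varepsilon=\frac{10\ln L}{L},\qquad f(x)=x^2e^{-(p+\varepsilon)x}.
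$$

For $x\ge L$, we have $f\le\bar n$ and $\Phi(f(x))\le Cx^3e^{-(p+\varepsilon)x}$. For fixed points $a,b$ on the same tube at distance $x$, write $\gamma=\liminf_{M\to\infty}g_J(a,b)$. We show that $\gamma\ge f(x)$ for all such pairs with $x\ge L$.

First let $L\le x\le2L+1$. For $|t|\le1/2$, define

$$
P_\pm(j)=\frac{(R_J-B_J)_+(x/2\pm t,\beta,j)}{Ae^{-p(x/2\pm t)}},\qquad
\pi(j)=\prod_ie^{-wx}I_{j_i}(wx).
$$

By Eqs. (8), (15) and (18), both $P_\pm$ lie within $1/8$ of the probability distribution $\pi$ in $\ell^1$, provided $c_1$ and $J$ are small. Each coordinate has variance $wx$ under $\pi$, so its mass outside $|j|_\infty\le x$ is less than $1/4$. It follows that $\sum_{|j|_\infty\le x}\min(P_+,P_-)\ge1/2$. Cauchy–Schwarz then gives

$$
\sum_{|j|_\infty\le x}P_+(j)P_-(j)\ge\frac1{4(2x+1)^d}.
$$

Apply Eq. (19) to the unit interval midway between $a$ and $b$ on each of these tubes. Summing over the tubes and using Fatou's lemma, we obtain

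$$
\Phi(\gamma)\ge c\,x^{-2d}e^{-px}\ge\Phi(f(x)).
$$

The last step uses $e^{\varepsilon x}\ge L^{10}$ and $2d+3\le7$. Hence $\gamma\ge f(x)$.

For $x>2L+1$, we use induction in unit steps of $x$. The lengths $x/2\pm t$ lie in $[L,x-1]$. Equation (19), applied on the tube that contains $a$ and $b$, gives

$$
\Phi(\gamma)\ge c\,(x-1)^4e^{-(p+\varepsilon)x}\ge\Phi(f(x)),
$$

because $L$ is large. Thus $g_J(x,0)\ge e^{-(p+\varepsilon)x}$ for all $x\ge L$. Since $L\le J^{-2}$ and $\varepsilon\le C\lambda^{d+2}J^2$, Eq. (4) follows. ∎
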